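\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TS}{T^{(\mathrm S)}_{\min}}
\newcommand{\TI}{T^{(\mathrm I)}_{\min}}
\newcommand{\TV}{T^{(\mathrm I*)}_{\min}}

\begin{document}
\title{Encounter times of random walkers with arbitrary resetting schedules on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean time needed by $S$ random walkers to meet at a given node of a network when they are reset to their initial nodes by an arbitrary schedule. The schedule may be periodic, random, simultaneous or partially correlated, provided that it does not use the positions of the walkers. For normal random walks and L\'evy flights on any undirected network with $N$ nodes, we prove that no schedule improves on independent resetting, with one optimized probability per walker, by more than a factor $(C\ln N/\ln\ln N)^{S-1}$, where $C$ is an absolute constant. Against simultaneous protocols, a single common probability suffices. The factor is sharp up to the value of $C$, even on networks whose nodes are all equivalent. The proof yields a global criterion for the benefit of resetting, which determines the optimum over all schedules up to the same factor from single-walker propagators. In the opposite direction, simultaneous resetting can be slower than independent resetting by a power of $N$, and we find the sharp bound on this loss for walks with nonnegative spectrum. Examples on rings and complete graphs show that homogeneity does not favor simultaneous resetting, contrary to a recent conclusion based on numerical results.
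\end{abstract}

\maketitle

\section{Introduction}

Restarting a random search can shorten its mean duration \cite{EM,Review}. For a single process the effect is well understood. A small resetting rate helps when the completion time fluctuates strongly enough \cite{Reuveni,Bonomo}, and among all restart schedules a periodic one is optimal \cite{LSZ,PR}. For a walker on a network, the mean first-passage time under resetting can be written in terms of the spectrum of the transition matrix \cite{RBHM}.

With several walkers, one must also decide how their resets are correlated. Independent and simultaneous resetting have been compared for the first arrival of Brownian searchers \cite{BMS} and for later arrivals \cite{Vatash}. Resetting of random subsets interpolates between the two \cite{Batch}. Encounters, in which all walkers must occupy the target at the same instant, were analyzed on networks without resetting in Ref.~\cite{RS} and with independent resetting in Ref.~\cite{Rubio}.

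The closest work to ours is that of Suarez-Jimenez, Riascos and Boyer \cite{SRB}. They obtained the mean first-encounter time (MFET) when all walkers are reset together with probability $\gamma$ per step, and a sufficient condition for a small $\gamma$ to reduce it. From numerical results for two walkers on five networks, they concluded that simultaneous resetting is the better choice on homogeneous networks, while independent resetting may win on heterogeneous ones. Their condition is local in $\gamma$ and concerns one protocol. It does not say how much resetting can gain, how far apart the two protocols can be, or whether another way of correlating the resets does much better than both.

In this paper, we answer these questions on arbitrary undirected networks. We prove a lower bound on the MFET of every protocol that ignores the positions of the walkers. Independent resetting attains this bound up to a power of $\ln N/\ln\ln N$, and we show that this factor cannot be improved. The results for a single process do not apply here, because resetting some of the walkers does not renew the system. We instead divide time into windows and identify in each one a subset of walkers that limits the encounter. We combine this with an inequality of Sa\u{g}lam \cite{Saglam}, originally used in communication complexity, which limits how sharply a reversible propagator can peak in time. Related nonconcentration properties of a single walker were studied by Norris, Peres and Zhai \cite{NPZ} and by Chiclana \cite{Chiclana}.

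The paper is organized as follows. Section~\ref{sec:theory} defines the protocols and states the general bounds and the resulting criterion. Section~\ref{sec:results} applies them to specific networks, establishes their sharpness, and compares simultaneous with independent resetting. Section~\ref{sec:concl} contains the conclusions. The longer proofs are given in the Appendices. All results are analytical.

\section{General theory}\label{sec:theory}

In this section, we define the class of protocols, bound the MFET of independent resetting from above, and show that the same expression bounds the MFET of every protocol from below. The symbols $c,C,C',C_1,C_2$ denote positive absolute constants. They do not depend on the network, the number of walkers, the initial nodes, the target or the protocol.

\subsection{Resetting protocols}

Consider $S\ge2$ walkers on a network with $N$ nodes. Walker $s$ has an irreducible transition matrix $\mathbf W^{(s)}$ and starts at its home node $i_s$. The target is a node $j$, and at least one home differs from $j$. We use the single-walker propagators without resetting,
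\begin{equation}
p_s(t)=\big[(\mathbf W^{(s)})^t\big]_{i_sj},\qquad
g_s(t)=\big[(\mathbf W^{(s)})^t\big]_{jj}.
\end{equation}

A \emph{schedule} assigns to each walker a set of reset times in $\{1,2,\ldots\}$. At each of its reset times, the walker is placed at its home. At every other step it jumps according to $\mathbf W^{(s)}$, independently of the other walkers. A \emph{blind protocol} is any probability distribution over schedules that is independent of the jumps. It may have memory, may correlate the walkers in any way, and may be designed with full knowledge of the network and the target. It is \emph{simultaneous} if all walkers have the same reset times. The first-encounter time $T\ge1$ is the first time at which all walkers are at $j$, and $\av T$ is the MFET.

Two memoryless protocols serve as references. In the first, all walkers are reset together with probability $\gamma$ per step. Its MFET, optimized over $0\le\gamma<1$, is denoted by $\TS$, as in Ref.~\cite{SRB}. In the second, walker $s$ is reset independently with probability $\gamma_s<1$ per step. The infimum of its MFET is denoted by $\TI$ when the $\gamma_s$ are required to be equal, and by $\TV$ when they are free. Clearly $\TV\le\TI$.

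\subsection{Independent resetting in terms of the dynamics without reset}

Let $\vec\gamma=(\gamma_1,\ldots,\gamma_S)\in(0,1)^S$, and define
\begin{equation}
b_s(t)=\sum_{u=0}^{t-1}\gamma_s(1-\gamma_s)^u p_s(u),\qquad
P_s=\lim_{t\to\infty}b_s(t).
\end{equation}
Conditioning on the last reset shows that walker $s$ is at $j$ at time $t$ with probability $b_s(t)+(1-\gamma_s)^tp_s(t)$. If it starts at $j$ instead of $i_s$, then $g_s$ replaces $p_s$ in the last term. Its stationary probability at $j$ is $P_s>0$. The joint chain is irreducible and aperiodic, so the standard formula for mean first-passage times \cite{NR,RS} gives
\begin{equation}\label{exact}
\av T=\frac{1}{\prod_sP_s}\sum_{t=0}^\infty\Big\{\prod_s\big[b_s(t)+(1-\gamma_s)^tg_s(t)\big]-\prod_s\big[b_s(t)+(1-\gamma_s)^tp_s(t)\big]\Big\}.
\end{equation}
Spectral expressions for this protocol can be found in Ref.~\cite{Rubio}. Here we need only an upper bound. The second product in braces is at least $\prod_sb_s(t)$. Expanding the first product and using $b_s(t)\le P_s$, we obtain
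\begin{equation}\label{RA}
\av T\le\sum_{A\ne\emptyset}R_A(\vec\gamma),\qquad
R_A(\vec\gamma)\equiv\frac{\sum_{t\ge0}\prod_{s\in A}(1-\gamma_s)^tg_s(t)}{\prod_{s\in A}P_s},
\end{equation}
where $A$ runs over the nonempty subsets of $\{1,\ldots,S\}$. We define
\begin{equation}\label{U}
U\equiv\inf_{\vec\gamma\in(0,1)^S}\sum_{A\neq\emptyset}R_A(\vec\gamma),\qquad
U_=\equiv\inf_{0<\gamma<1}\sum_{A\neq\emptyset}R_A(\gamma,\ldots,\gamma).
\end{equation}
Then $1\le\TV\le U$ and $1\le\TI\le U_=$.

\subsection{Lower bound for arbitrary protocols}

A schedule can try to outperform independent resetting by making all the propagators reach their peaks at the same instant. The gain should therefore depend on how far a propagator can rise above its time average. Suppose that there are numbers $K\ge1$ and $\eta\ge0$ such that
\begin{equation}\label{peak}
p_s(t)^{1+\eta}\le\frac{K}{t+1}\sum_{u=0}^{2t}p_s(u)\qquad\text{for all $s$ and all $t\ge0$}.
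\end{equation}
We prove in Appendix~\ref{app:lower} that every blind protocol then satisfies
\begin{equation}\label{general}
U^{1-\eta}\le(C_1K)^{S-1}\av T,
\end{equation}
and that for simultaneous blind protocols the same holds with $U_=$ in place of $U$.

Now assume that each $\mathbf W^{(s)}$ is reversible, that is, obeys detailed balance with respect to its stationary distribution $\pi^{(s)}$. Let $H\ge16$ be any upper bound on all mean first-passage and mean return times of the individual walkers without resetting, and write
\begin{equation}
h(x)\equiv\frac{\ln x}{\ln\ln x}.
\end{equation}
Appendix~\ref{app:peak} shows that Eq.~\eqref{peak} holds with $\eta=1/\ln H$ and with $K$ equal to an absolute constant times $h(H)$. It also shows that $U\le U_=\le H^{2S}$. Hence $U^\eta\le U_=^\eta\le e^{2S}\le e^{4(S-1)}$, and Eq.~\eqref{general} gives our main result. \emph{For any reversible walkers, any homes and any target,}
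\begin{align}
\TV\le U&\le[C\,h(H)]^{S-1}\av T&&\text{\emph{for every blind protocol,}}\label{main1}\\
\TI\le U_=&\le[C\,h(H)]^{S-1}\av T&&\text{\emph{for every simultaneous blind protocol.}}\label{main2}
\end{align}

Normal random walkers jump to a uniformly chosen neighbor. For these walkers, for the L\'evy flights used in Ref.~\cite{SRB}, and for any combination of the two, one may take $H=N^3$ on every connected undirected network with at most $N$ nodes (Appendix~\ref{app:peak}). Since $h(N^3)\le3h(N)$ for $N\ge16$, the factor in Eqs.~\eqref{main1} and \eqref{main2} is then at most
\begin{equation}\label{factor}
\Big(\frac{C'\ln N}{\ln\ln N}\Big)^{S-1},\qquad C'=3C.
\end{equation}
No assumption on degrees, mixing times or bipartiteness is needed.

\subsection{A global criterion for the benefit of resetting}

Let $T_0$ be the first-encounter time without resetting, and assume that its mean is finite. The criterion of Ref.~\cite{SRB} states that a small amount of simultaneous resetting helps if
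\begin{equation}\label{Lambda}
\Lambda\equiv\frac{\av{T_0^2}-\av{T_0}^2}{\av{T_0}^2}-\frac1{\av{T_0}}-1>0 .
\end{equation}
Consider instead the largest speed-up that any blind protocol can achieve, $\mathcal G\equiv\av{T_0}/\inf\av T$. For reversible walkers, Eq.~\eqref{main1} gives
\begin{equation}\label{criterion}
\frac{\av{T_0}}{U}\le\mathcal G\le[C\,h(H)]^{S-1}\,\frac{\av{T_0}}{U}.
\end{equation}
The condition $U<\av{T_0}$ is thus sufficient for resetting to help. It is also necessary for any blind protocol to gain more than the factor $[Ch(H)]^{S-1}$.

In particular, consider a fixed number of normal walkers on a sequence of growing networks. Resetting can speed up their encounter by a power of $N$ if and only if $\av{T_0}/U$ grows at least as a power of $N$. Independent resetting then achieves the optimal exponent. Equation~\eqref{Lambda} remains the finer tool for detecting small gains, but it can miss gains of order $N^{S-1}$, as shown in Sec.~\ref{sec:complete}.

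\section{Results}\label{sec:results}

We now apply the theory to specific networks. The walkers are normal random walkers unless stated otherwise.

One elementary estimate is used twice. Suppose that $S-1$ walkers have their home at $j$, and that the home of walker $S$ is a neighbor of $j$ with degree $k$. Use independent resetting with $\gamma=S/(S+1)$, and divide time into blocks of two steps. A block ends in an encounter if walker $S$ is reset and then jumps to $j$, while the others are reset at the second step. This has probability $\gamma^S(1-\gamma)/k$ whatever happened earlier. Therefore
\begin{equation}\label{block}
\TI\le2k(S+1)(1+1/S)^S\le2e(S+1)k .
\end{equation}

\subsection{Random walkers on a ring}

On a ring the logarithmic factor disappears. The propagator is a sum of terms $2^{-t}\binom{t}{(t+x)/2}$ over the displacements $x\equiv j-i_s \pmod N$. When $t$ increases by two, each nonzero term is multiplied by
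\[
\frac{(t+1)(t+2)}{(t+2)^2-x^2}\ge1-\frac1{t+2}.
\]
Hence $p_s(t+2m)\ge p_s(t)/2$ for $0\le m\le t/2$. There are at least $(t+1)/2$ such integers $m$, so Eq.~\eqref{peak} holds with $K=4$ and $\eta=0$. By Eq.~\eqref{general}, no blind protocol improves on $\TV$ by more than $(4C_1)^{S-1}$, and $\TI\le(4C_1)^{S-1}\TS$. The advantage of simultaneous resetting observed on a ring in Ref.~\cite{SRB} therefore stays bounded as the ring grows.

Its disadvantage does not. Take two walkers with adjacent homes on a ring with odd $N$, and let $j=i_1$. Write the difference of their positions as $2y$ modulo $N$, with $0\le y<N$. In a step without reset, $y$ changes by $\pm1$ with probability $1/4$ each. The expected change of $f(y)=2y(N-y)$ is then at least $-1$. The homes correspond to $y=(N\pm1)/2$, where $f$ takes its maximum $(N^2-1)/2$, so a simultaneous reset never decreases $f$. Thus $f(y_t)+t$ is a submartingale. Since $f$ is bounded and vanishes at an encounter, optional stopping gives $\av T\ge(N^2-1)/2$ for every simultaneous protocol. Together with Eq.~\eqref{block},
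\begin{equation}\label{ring}
\TS\ge\frac{N^2-1}{2},\qquad\TI\le27 .
\end{equation}
Reference~\cite{SRB} used $N=21$, $i_1=1$ and $i_2=5$. On the same ring with $i_2=2$ and $j=1$, Eq.~\eqref{ring} gives $\TS\ge220$ against $\TI\le27$. This does not conflict with their data, but it shows that their conclusion does not extend to other initial conditions.

\subsection{Random walkers on a complete graph}\label{sec:complete}

The ring example relies on parity, which simultaneous resets preserve. The complete graph has no such constraint. Its degree is $k=N-1$, or $k=N$ if each node has a self-loop. Place $S-1$ homes at $j$ and the last one elsewhere.

Under a simultaneous protocol, no encounter occurs at time zero or at a reset. At any other time all walkers have just jumped, so an encounter has probability at most $k^{-S}$. The tail estimate \eqref{tail} of Appendix~\ref{app:elem} gives $\av T\ge k^S/12$. By Eq.~\eqref{block},
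\begin{equation}\label{complete}
\frac{\TS}{\TI}\ge\frac{k^{S-1}}{24e(S+1)}.
\end{equation}
With self-loops, $T_0$ is geometric with mean $N^S$, and $\Lambda=-2N^{-S}$ is negative. Independent resetting nevertheless reduces the MFET to at most $2e(S+1)N$.

\subsection{Networks without short cycles}\label{sec:girth}

The factor \eqref{factor} is attained when a walker can find the target essentially only by going straight to it. Chiclana used trees of high degree in this way to concentrate the hitting time of one walker \cite{Chiclana}. We obtain the same effect on networks whose nodes are all equivalent.

For every large integer $d$ there is a Cayley graph with degree $k$, girth (the length of the shortest cycle) and size $N$ satisfying
\begin{equation}\label{lps}
4d\le k\le8d+1,\qquad\text{girth}\ge8d+2,\qquad N\le d^{13d}.
\end{equation}
If all homes are at distance $d$ from the target, we show in Appendix~\ref{app:girth} that
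\begin{equation}\label{sharp}
\frac{\TI}{\TS}\ge\frac{\TV}{\TS}\ge\Big(\frac d{148}\Big)^{S-1}.
\end{equation}
Given a large $N_0$, the choice $d=\lfloor h(N_0)/13\rfloor$ ensures $N\le N_0$. Equations~\eqref{main1} and \eqref{main2} are therefore sharp up to the value of $C$, uniformly in $S$.

The same networks also show the opposite behavior. Let $d$ be large and odd. Keep one home at distance $d$ and move the others to a neighbor of $j$. No home is now at the target and all distances have the same parity, yet
\begin{equation}\label{reverse}
\frac{\TS}{\TI}\ge N^{(S-1)/39}.
\end{equation}
The better protocol is thus decided here by the placement of the homes, with the network unchanged.

Reversibility cannot be dropped from the main result. Appendix~\ref{app:girth} gives a weighted directed network with only $N=d+2$ nodes, and with $H$ of order $N$, on which Eq.~\eqref{sharp} holds.

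\subsection{Worst-case comparison of the two protocols}

Combining Eqs.~\eqref{main2} and \eqref{sharp} gives the largest possible advantage of simultaneous resetting. For all $S\ge2$ and all $N$ above an absolute constant,
\begin{equation}\label{twosided}
\Big(\frac{c\ln N}{\ln\ln N}\Big)^{S-1}\le\sup\frac{\TI}{\TS}\le\Big(\frac{C'\ln N}{\ln\ln N}\Big)^{S-1}.
\end{equation}
The supremum runs over connected undirected networks with at most $N$ nodes, and over all homes and targets.

The inverse ratio can be infinite. On a bipartite network, walkers with homes on opposite sides never meet under simultaneous resetting. Such obstructions are absent if every $\mathbf W^{(s)}$ is reversible with nonnegative eigenvalues, as for reversible walkers that stay in place with probability at least $1/2$. In that case we prove in Appendix~\ref{app:loss} that
\begin{equation}\label{loss}
\frac{\TS}{\TI}\le\Big(\frac{C_2}{\pi_*}\Big)^{S-1},\qquad\pi_*\equiv\min_s\pi^{(s)}_j .
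\end{equation}
The complete graph with self-loops has eigenvalues $0$ and $1$, and $\pi_*=1/N$. By Eq.~\eqref{complete}, this bound is also sharp up to the value of the constant.

\section{Conclusions}\label{sec:concl}

We have determined, up to a sharp polylogarithmic factor, the smallest MFET that blind resetting can achieve on an undirected network. Memoryless independent resetting attains it up to that factor, so periodicity, memory and coordination between the walkers bring only a limited gain. The result provides a global criterion, Eq.~\eqref{criterion}, which covers all schedules and estimates the size of the speed-up.

The comparison between the two standard protocols is strongly asymmetric. For a fixed number of walkers, independent resetting loses at most a power of $\ln N$, whereas simultaneous resetting can lose a power of $N$. Both behaviors occur on the same homogeneous networks.

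Our constants are large and have not been optimized. The general bounds describe scaling and do not select the better protocol on a given small network. The example proving sharpness has growing degree, and smaller factors hold in restricted classes of networks, as the ring shows. Protocols that observe the positions of the walkers, such as threshold resetting \cite{Threshold}, lie outside the present theory.

\appendix

\section{Two elementary estimates}\label{app:elem}

The first estimate converts a tail bound into a lower bound on the MFET:
\begin{equation}\label{tail}
\Pr(T<n)\le\tfrac12+\rho n\ \text{ for all }n\ge1\quad\Longrightarrow\quad\av T\ge\frac1{12\rho}.
\end{equation}
Indeed,
\[
\av T=\sum_{n\ge1}\Pr(T\ge n)\ge\int_1^\infty\max\{\tfrac12-\rho x,0\}\,dx\ge\frac1{8\rho}-\frac12,
\]
and $\av T\ge1$ implies $\av T+\frac12\le\frac32\av T$.

The second estimate is
\begin{equation}\label{wald}
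\TS\le\frac{e(n+1)}{\Pr(T_0\le n)}\qquad(n\ge1).
\end{equation}
To prove it, take simultaneous resetting with $\gamma=1/(n+1)$. The cycles between resets are independent and identically distributed, with mean length $n+1$. Each contains an encounter with probability at least $(1-\gamma)^n\Pr(T_0\le n)\ge e^{-1}\Pr(T_0\le n)$. Wald's identity, applied to the cycles up to and including the first successful one, gives Eq.~\eqref{wald}.

\section{Lower bound for blind protocols}\label{app:lower}

In this Appendix, we derive Eq.~\eqref{general} from Eq.~\eqref{peak}. Let $V=U$ for a general protocol and $V=U_=$ for a simultaneous one. We first condition on the schedule, which makes the walkers independent. The \emph{age} $a_s(t)$ of walker $s$ is the time elapsed since its last reset, or $t$ if it has not been reset.

\subsubsection{Division of time into windows}

Set $t_1=0$. Given $t_m$, put
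\begin{equation}\label{rates}
n_s=a_s(t_m)+1,\qquad\gamma_s=\frac1{n_s+1}.
\end{equation}
These are auxiliary resetting probabilities, and they are all equal if the schedule is simultaneous. In either case, Eq.~\eqref{U} gives $\sum_AR_A(\vec\gamma)\ge V$. We can therefore choose a nonempty subset $A_m$ with
\begin{equation}\label{bottle}
R_{A_m}(\vec\gamma)\ge2^{-S}V .
\end{equation}
Let $\nu_m=\min_{s\in A_m}n_s$. Let $t_{m+1}$ be the smaller of $t_m+\nu_m$ and the first time after $t_m$ at which a walker of $A_m$ is reset. The windows $[t_m,t_{m+1})$ partition the time axis.

We claim that, for every $n\ge1$,
\begin{equation}\label{lengths}
\sum_{m:\,t_m<n}\nu_m\le(S+2)n .
\end{equation}
The last window in this sum has $\nu_m\le t_m+1\le n$. All the others have $t_{m+1}<n$. Among them, those with $t_{m+1}=t_m+\nu_m$ contribute at most $n$ in total, because they are disjoint.

Each remaining window ends at a reset of some walker $s\in A_m$. The interval between resets of that walker which ends at $t_{m+1}$ has length at least $a_s(t_m)+1\ge\nu_m$; here time zero counts as a reset. Different windows have different end times, so no interval is used twice. The intervals of each walker that end before $n$ have total length at most $n$. These windows thus contribute at most $Sn$, which proves Eq.~\eqref{lengths}.

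\subsubsection{Probability of an encounter in one window}

Fix a window and drop the index $m$. Let $w$ be the probability of an encounter in it, and define
\[
G=\sum_{t=0}^{\nu-1}\prod_{s\in A}g_s(t)\ge1 .
\]
An encounter requires in particular that all walkers of $A$ be at $j$. None of them is reset inside the window after its first instant. There they have the law of walkers without resetting, observed at ages $n_s-1+u$ for some range of offsets $u$ contained in $[0,\nu)$.

Continue these walkers without resetting. If they coincide at $j$ at some $u<\nu$, the strong Markov property shows that they do so on average at least $G$ times during $0\le u\le2\nu-2$. Hence
\begin{equation}\label{w1}
w\le\frac1G\sum_{u=0}^{2\nu-2}\prod_{s\in A}p_s(n_s-1+u).
\end{equation}
The same property shows that the expected number of such coincidences in any $\nu$ consecutive steps is at most $G$, from any initial state.

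Let $s_0\in A$ be a walker with $n_{s_0}=\nu$. Since $(1-\gamma_{s_0})^\nu\le1/2$, splitting the numerator of $R_A$ into blocks of $\nu$ terms bounds it by $G(1+\frac12+\cdots)=2G$. With Eq.~\eqref{bottle}, this gives
\begin{equation}\label{w2}
\frac1G\prod_{s\in A}P_s\le\frac2{R_A}\le\frac{2^{S+1}}V ,
\end{equation}
where the $P_s$ are evaluated at the probabilities \eqref{rates}.

Next we compare the propagators with $P_s$. Because $(1-\gamma_s)^{n_s}\ge1/e$ and $\gamma_s\ge1/(2n_s)$,
\begin{equation}\label{w3}
\sum_{t=0}^{ln_s}p_s(t)\le2e^ln_sP_s\qquad(l=1,2,\ldots).
\end{equation}
Every age $t$ of walker $s$ that appears in Eq.~\eqref{w1} satisfies $n_s-1\le t\le3n_s$. For these ages, Eq.~\eqref{peak} and Eq.~\eqref{w3} with $l=6$ yield
\begin{equation}
p_s(t)^{1+\eta}\le K'P_s,\qquad K'\equiv2e^6K .
\end{equation}
Put $Q(u)=\prod_{s\in A\setminus\{s_0\}}p_s(n_s-1+u)$. Either $Q(u)<1/V$, or $Q(u)\le V^\eta Q(u)^{1+\eta}$. In both cases,
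\begin{equation}
Q(u)\le\frac1V+V^\eta K'^{\,S-1}\prod_{s\in A\setminus\{s_0\}}P_s .
\end{equation}
We insert this bound in Eq.~\eqref{w1}. For the first term we use $p_{s_0}\le1$ and $G\ge1$. For the second we sum $p_{s_0}$ over $u$ by means of Eq.~\eqref{w3} with $l=3$. This summation is the reason why the exponent of $K$ is $S-1$ rather than $S$. Using Eq.~\eqref{w2} and $V\ge1$, we find
\begin{equation}\label{w4}
w\le\frac{2\nu}V+\frac{2e^3\nu\,V^\eta K'^{\,S-1}}{G}\prod_{s\in A}P_s
\le83\cdot2^SK'^{\,S-1}V^{\eta-1}\,\nu .
\end{equation}

\subsubsection{Sum over the windows}

Equations~\eqref{lengths} and \eqref{w4} give $\Pr(T<n)\le\rho n$ with
\[
\rho=83(S+2)2^SK'^{\,S-1}V^{\eta-1}.
\]
This bound does not depend on the schedule, so it still holds after averaging over the protocol. By Eq.~\eqref{tail},
\[
V^{1-\eta}\le996(S+2)2^SK'^{\,S-1}\av T .
\]
Since $996(S+2)2^S\le16000^{S-1}$ for $S\ge2$, Eq.~\eqref{general} follows with $C_1=32000\,e^6$.

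\section{Estimates for reversible walkers}\label{app:peak}

\subsubsection{Peaks of the propagator}

We use the following theorem of Sa\u{g}lam \cite{Saglam}. For each $\varepsilon>0$ there is a $\delta>0$ with this property. Let $\mathbf B$ be any symmetric matrix with nonnegative entries, let $\mathbf u,\mathbf v$ be vectors with nonnegative entries and unit Euclidean norm, and put $M_r=\av{\mathbf u,\mathbf B^r\mathbf v}$. Then, for $r\ge2$,
\[
\frac{M_{r+2}}{M_r^{1+2/r}}\ge\min\Big\{r^{1-\varepsilon},\ \delta\,\frac{M_r^{1-2/r}}{M_{r-2}}\Big\}.
\]
We fix $\varepsilon=1/2$ and may assume $\delta\le1$. When $M_r>0$, the theorem says that
\begin{equation}\label{saglam}
M_{r+2}\ge\sqrt r\,M_r^{1+2/r}\qquad\text{or}\qquad M_{r+2}M_{r-2}\ge\delta M_r^2 .
\end{equation}

Consider one walker and drop the index $s$. By detailed balance, the matrix $\mathbf B$ with entries $\sqrt{\pi_x/\pi_y}\,W_{xy}$ is symmetric and nonnegative, with operator norm one. Define
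\[
\mu(t)\equiv(\mathbf B^t)_{ij}=\sqrt{\pi_i/\pi_j}\;p(t).
\]
The mean return time to $i$ equals $1/\pi_i$, so $\pi_i\ge1/H$ and $\mu(t)\ge p(t)/H$.

Equation~\eqref{peak} is trivial when $p(t)=0$. Otherwise set
\[
L=\ln\frac H{p(t)}\ge\ln H>e,\qquad r_0=\Big\lceil\frac{8L}{\ln L}\Big\rceil .
\]
Then $\mu(t)\ge e^{-L}$ and $r_0\ge\max\{2,\sqrt L\}$. For each integer $\kappa$ with $1\le\kappa\le t/r_0$, write $t=\kappa r+z$ with $r\ge r_0$ and $0\le z<\kappa$. Apply Eq.~\eqref{saglam} to the matrix $\mathbf B^\kappa$ and the vectors $\mathbf u=\mathbf e_i$ and $\mathbf v=\mathbf B^z\mathbf e_j/\|\mathbf B^z\mathbf e_j\|$, where $\mathbf e_x$ is the basis vector of node $x$. In this case
\[
M_l=\frac{\mu(\kappa l+z)}{\|\mathbf B^z\mathbf e_j\|},\qquad M_r\ge\mu(t)\ge e^{-L}.
\]
Consequently,
\[
\sqrt r\,M_r^{2/r}\ge\sqrt{r_0}\,e^{-2L/r_0}\ge\sqrt{r_0}\,L^{-1/4}\ge1 .
\]
Either alternative in Eq.~\eqref{saglam} now implies $M_{r+2}+M_{r-2}\ge\sqrt\delta\,M_r$, that is,
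\begin{equation}
p(t+2\kappa)+p(t-2\kappa)\ge\sqrt\delta\,p(t).
\end{equation}
The times $t\pm2\kappa$ are distinct and lie in $[0,2t]$. Summing over $\kappa$ and adding $p(t)$ itself gives
\begin{equation}
\sum_{u=0}^{2t}p(u)\ge\sqrt\delta\,\big(1+\lfloor t/r_0\rfloor\big)p(t)\ge\sqrt\delta\,\frac{t+1}{r_0}\,p(t).
\end{equation}
Finally, with $\eta=1/\ln H$,
\[
r_0\le\frac{9L}{\ln\ln H}=9h(H)\Big[1+\eta\ln\frac1{p(t)}\Big]\le9h(H)\,p(t)^{-\eta}.
\]
This proves Eq.~\eqref{peak} with $K=9h(H)/\sqrt\delta$.

\subsubsection{A rough bound on $U_=$}

Let $\tau_s$ be the first time at which walker $s$ is at $j$ in the absence of resetting, with $\tau_s=0$ if $i_s=j$. Choose $\gamma_s=\gamma=1/(H+1)$ for all $s$. Since $p_s(t)\ge\Pr(\tau_s=t)$, Jensen's inequality gives
\[
P_s\ge\gamma\av{(1-\gamma)^{\tau_s}}\ge\gamma(1-\gamma)^H\ge\gamma/e .
\]
The numerator of $R_A$ is at most $1/\gamma$. For $H\ge16$ and $S\ge2$, it follows that
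\[
U_=\le(H+1)[1+e(H+1)]^S\le(H+1)(3H)^S\le H^{2S}.
\]

\subsubsection{The value of $H$}

Let $\mathbf L$ be the Laplacian of a connected undirected network with $N$ nodes. The L\'evy flight with exponent $0<\alpha<1$ is the reversible walk with conductances $-(\mathbf L^\alpha)_{xy}\ge0$ for $x\ne y$ \cite{RM}. The value $\alpha=1$ gives the normal walk.

The eigenvalues of $\mathbf L$ lie in $[0,N]$. Hence $\operatorname{tr}\mathbf L^\alpha\le N^{1+\alpha}$, and $\mathbf L^\alpha\ge N^{\alpha-1}\mathbf L$ as quadratic forms. Effective resistances are therefore at most $N^{1-\alpha}$ times those of the original network, which are less than $N$. The commute time between two nodes equals $\operatorname{tr}\mathbf L^\alpha$ times their effective resistance \cite{LP}, so it is at most $N^3$. The mean return time to $x$ is $\operatorname{tr}\mathbf L^\alpha/(\mathbf L^\alpha)_{xx}\le N^2$. Thus $H=N^3$ is admissible for $N\ge3$.

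\section{Networks with large girth}\label{app:girth}

\subsubsection{Construction and propagators}

Let $\mathfrak p$ and $\mathfrak q$ be primes congruent to $1$ modulo $4$, with $\mathfrak q>\mathfrak p^8$. Lubotzky, Phillips and Sarnak \cite{LPS} constructed a connected Cayley graph of degree $\mathfrak p+1$, with at most $\mathfrak q^3$ nodes and girth at least $2\log_{\mathfrak p}\mathfrak q$. For large $d$, the prime number theorem for arithmetic progressions allows us to choose $\mathfrak p\in[4d,8d]$ and $\mathfrak q\in[\mathfrak p^{4d+1},2\mathfrak p^{4d+1}]$. Then $N\le8(8d)^{12d+3}\le d^{13d}$ for large $d$, and Eq.~\eqref{lps} holds. We assume $d\ge8$ below.

The nodes within distance $4d$ of $j$ induce a tree. A walk of length $t\le4d$ that ends at $j$ stays in this tree. If it starts at a node $x$ at distance $D$ from $j$, it makes $m=(t-D)/2$ steps away from $j$ and $t-m$ steps toward $j$. A step away has at most $k$ possible destinations, and a step toward $j$ has exactly one. Therefore
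\begin{equation}\label{tree}
(\mathbf W^t)_{xj}\le\binom tmk^{m-t}\le(4/k)^{t/2}\qquad(t\le4d),
\end{equation}
and the propagator vanishes unless $m$ is a nonnegative integer. Moreover, $\max_x(\mathbf W^t)_{xj}$ is nonincreasing in $t$, since each entry at time $t+1$ is an average of entries at time $t$.

Consider a home at distance $d$ and put $q=k^{-d}$. Then $p(t)=0$ for $t<d$, and $p(d)=q$. For $d+2m\le4d$, Eq.~\eqref{tree} gives $p(d+2m)\le q(4d/k)^m/m!\le q/m!$. For $t\ge4d$ it gives $p(t)\le(4/k)^{2d}=q(16/k)^d\le q/d$. In summary,
\begin{equation}\label{spike}
p(t)\le q\ \text{ for all }t,\qquad\sum_{t<4d}p(t)\le eq,\qquad p(t)\le q/d\ \text{ for }t\ge4d .
\end{equation}

\subsubsection{Homes at equal distances}

Here $\Pr(T_0\le d)=q^S$, and Eq.~\eqref{wald} gives $\TS\le e(d+1)q^{-S}$.

Under independent resetting, the probability that walker $s$ is at $j$ at time $t$ is a weighted average of $p(0),\ldots,p(t)$, so it never exceeds $q$. For $1\le u<t$, the weight of $p(u)$ is $\gamma_s(1-\gamma_s)^u\le1/(eu)$. For $t\ge4d$, Eq.~\eqref{spike} therefore bounds this probability by $eq/(ed)+q/d=2q/d$, whatever the value of $\gamma_s$. Hence
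\[
\Pr(T<n)\le4d\,q^S+n(2q/d)^S\le\tfrac12+n(2q/d)^S .
\]
Equation~\eqref{tail} gives $\TV\ge(d/2q)^S/12$, and so
\[
\frac{\TV}{\TS}\ge\frac{(d/2)^S}{12e(d+1)}\ge\frac{(d/2)^{S-1}}{74}\ge\Big(\frac d{148}\Big)^{S-1}.
\]
This is Eq.~\eqref{sharp}.

\subsubsection{Homes at unequal distances}

Let walker $S$ start at distance $d$ and the others at distance one. Under a simultaneous protocol all walkers have the same age $a$, and an encounter requires $a\ge d$. For such ages $p_S(a)\le q$, while $p_s(a)\le(4/k)^{d/2}\le d^{-d/2}$ for $s<S$. By Eq.~\eqref{tail},
\[
\TS\ge\frac{d^{\,d(S-1)/2}}{12q}.
\]
For independent resetting, take $\gamma=1/(d+1)$ and use blocks of $d+1$ steps. With probability at least $q/[e(d+1)]$, walker $S$ is reset at the first step of a block and then goes straight to $j$. With probability at least $1/[2k(d+1)]$, each other walker is reset at the penultimate step and then jumps to $j$. Hence
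\[
\TI\le\frac{e(d+1)^2[2k(d+1)]^{S-1}}q .
\]
For large $d$, uniformly in $S$, the ratio of the two bounds exceeds $d^{\,d(S-1)/3}\ge N^{(S-1)/39}$. This is Eq.~\eqref{reverse}.

\subsubsection{A directed network}

Take the nodes $0,1,\ldots,d+1$, with all homes at $0$ and with $j=d$. From node $0$ a walker moves to node $1$ or to node $d+1$, each with probability $1/2$. From $1\le x\le d$ it moves to $x+1$. From $d+1$ it moves to $0$ with probability $1/d$ and otherwise stays. All mean first-passage and return times are at most of order $d$.

With $q=1/2$, we have $p(t)=0$ for $t<d$, $p(d)=q$, and $p(t)\le q/d$ for $t>d$. The argument for homes at equal distances gives $\TS\le e(d+1)q^{-S}$ and, for independent resetting, $\Pr(T<n)\le q^S+n(2q/d)^S$. Equation~\eqref{sharp} follows in the same way.

\section{How much can simultaneous resetting lose?}\label{app:loss}

We finally prove Eq.~\eqref{loss}. With $\tau_s$ as in Appendix~\ref{app:peak}, define
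\[
F_s(n)=\Pr(\tau_s\le n),\qquad\Phi=\inf_{n\ge1}\frac n{\prod_sF_s(n)} .
\]
For a reversible walker with nonnegative eigenvalues, every term in the spectral expansion of $g_s(t)$ is nonnegative. Hence $g_s(t)\ge\pi_*$ for all $t$.

Consider the dynamics without resetting and condition on all the $\tau_s$. At the time $\sigma=\max_s\tau_s$, all walkers are at $j$ with probability $\prod_sg_s(\sigma-\tau_s)\ge\pi_*^{S-1}$, because at least one factor equals one. Thus $\Pr(T_0\le n)\ge\pi_*^{S-1}\prod_sF_s(n)$, and Eq.~\eqref{wald} yields
\begin{equation}\label{lossup}
\TS\le2e\,\Phi\,\pi_*^{-(S-1)} .
\end{equation}

Now consider independent resetting with a common probability $\gamma$. Fix $n\ge1$ and put $m=\min\{n,\lceil1/\gamma\rceil\}$, with $m=n$ if $\gamma=0$. Cover $[0,n)$ by at most $2n/m$ consecutive windows of length $m$. Let $a_s$ be the age of walker $s$ at the start of one of them. Its mean is at most $\min\{n,1/\gamma\}\le m$.

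Walker $s$ can visit $j$ in this window either during its current excursion from home or during a new one. The mean number of new excursions is $(m-1)\gamma\le1$. Given the ages, the walker therefore visits $j$ in the window with probability at most
\[
F_s(a_s+m)+F_s(m)\le2F_s(a+m),\qquad a\equiv\max_sa_s .
\]
The walkers are independent, and $\av a\le Sm$. An encounter in the window thus has probability at most
\[
2^S\Big\langle\prod_sF_s(a+m)\Big\rangle\le\frac{2^S\av{a+m}}\Phi\le\frac{2^S(S+1)m}\Phi .
\]
Summing over the windows gives $\Pr(T<n)\le2^{S+1}(S+1)n/\Phi$. By Eq.~\eqref{tail}, $\TI\ge\Phi/[24\cdot2^S(S+1)]$. Together with Eq.~\eqref{lossup},
\[
\frac{\TS}{\TI}\le48e\,2^S(S+1)\,\pi_*^{-(S-1)},
\]
which implies Eq.~\eqref{loss} with $C_2=576e$.

\begin{thebibliography}{99}
\bibitem{EM} M. R. Evans and S. N. Majumdar, Phys. Rev. Lett. \textbf{106}, 160601 (2011).
\bibitem{Review} M. R. Evans, S. N. Majumdar, and G. Schehr, J. Phys. A \textbf{53}, 193001 (2020).
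\bibitem{Reuveni} S. Reuveni, Phys. Rev. Lett. \textbf{116}, 170601 (2016).
\bibitem{Bonomo} O. L. Bonomo and A. Pal, Phys. Rev. E \textbf{103}, 052129 (2021).
\bibitem{LSZ} M. Luby, A. Sinclair, and D. Zuckerman, Inf. Process. Lett. \textbf{47}, 173 (1993).
\bibitem{PR} A. Pal and S. Reuveni, Phys. Rev. Lett. \textbf{118}, 030603 (2017).
\bibitem{RBHM} A. P. Riascos, D. Boyer, P. Herringer, and J. L. Mateos, Phys. Rev. E \textbf{101}, 062147 (2020).
\bibitem{BMS} M. Biroli, S. N. Majumdar, and G. Schehr, Phys. Rev. E \textbf{107}, 064141 (2023).
\bibitem{Vatash} R. Vatash, E. Goldfarb, V. Yu. Rudyak, and Y. Roichman, \emph{Rank-dependent optimal resetting in multiparticle search}, arXiv:2609.23542.
\bibitem{Batch} G. de Mauro, S. N. Majumdar, and G. Schehr, \emph{Tuning the strength of emergent correlations in a Brownian gas via batch resetting}, arXiv:2601.20077.
\bibitem{RS} A. P. Riascos and D. P. Sanders, Phys. Rev. E \textbf{103}, 042312 (2021).
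\bibitem{Rubio} D. Rubio-G\'omez \emph{et al.}, \emph{Mean first-encounter times of simultaneous random walkers with resetting on networks}, arXiv:2508.05313.
\bibitem{SRB} C. D. Suarez-Jimenez, A. P. Riascos, and D. Boyer, \emph{Encounter times of random walkers with simultaneous resetting on networks}, arXiv:2604.20770.
\bibitem{Saglam} M. Sa\u{g}lam, \emph{Near log-convexity of measured heat in (discrete) time and consequences}, in Proc. 59th IEEE Symposium on Foundations of Computer Science (2018), pp. 967--978; arXiv:1808.06717.
\bibitem{NPZ} J. Norris, Y. Peres, and A. Zhai, Combin. Probab. Comput. \textbf{26}, 603 (2017).
\bibitem{Chiclana} R. Chiclana, \emph{Nonconcentration of hitting times for random walks on graphs}, arXiv:2605.17513.
\bibitem{NR} J. D. Noh and H. Rieger, Phys. Rev. Lett. \textbf{92}, 118701 (2004).
\bibitem{Threshold} A. Biswas, S. N. Majumdar, and A. Pal, \emph{Target search optimization by threshold resetting}, arXiv:2504.13501.
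\bibitem{RM} A. P. Riascos and J. L. Mateos, Phys. Rev. E \textbf{90}, 032809 (2014).
\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed. (American Mathematical Society, Providence, 2017).
\bibitem{LPS} A. Lubotzky, R. Phillips, and P. Sarnak, Combinatorica \textbf{8}, 261 (1988).
\end{thebibliography}

\end{document}
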